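\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\def\C{\mathcal C}
\def\LL{\mathcal L}
\def\uu{\mathbf u}
\def\vv{\mathbf v}
\def\ff{\mathbf f}
\DeclareMathOperator{\lss}{lss}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{conj}{Rauzy's Conjecture}

\begin{document}
\title{Proof of Rauzy's conjecture on the recurrence quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The recurrence quotient of an infinite word is $\rho=\limsup R(n)/n$, where $R(n)$ is the least length such that every factor of that length contains all factors of length $n$. Rauzy conjectured in 1983 that $\rho\geq(5+\sqrt5)/2$ for every word which is not eventually periodic. We prove the conjecture, describe the words attaining the bound, and show that the next value of $\rho$ is $3+\sqrt2$. More generally, every aperiodic word with $\rho<(7+\sqrt5)/2$ is quasi-Sturmian and has the same quotient as a Sturmian word. The constant $(7+\sqrt5)/2$ is the largest one which forces a word to be quasi-Sturmian.
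\end{abstract}

\maketitle

\section{Introduction}

The recurrence function $R(n)$ of an infinite word $\uu$, introduced by Morse and Hedlund \cite{MH38}, is the least $N$ such that every factor of $\uu$ of length $N$ contains all factors of length $n$. The \emph{recurrence quotient} of $\uu$ is
$$\rho(\uu)=\limsup_{n\to\infty}\frac{R(n)}{n}.$$
Periodic words have quotient $1$. Rauzy \cite{Ra} predicted that among \emph{aperiodic} words, i.e., those which are not eventually periodic, none has a smaller quotient than the Fibonacci word $\ff$, the fixed point of $0\mapsto01$, $1\mapsto0$. We give the statement with the misprint in the constant corrected as in \cite{AB}.

\begin{conj}
Every aperiodic word $\uu$ over a finite alphabet satisfies
$$\rho(\uu)\geq\frac{5+\sqrt5}{2}=3.618\ldots$$
\end{conj}

The conjecture holds for Sturmian words. Indeed, by \cite{MH40}, a Sturmian word of slope $[0;a_1,a_2,\ldots]$ has quotient
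\begin{equation}\label{sturm}
2+\limsup_{i\to\infty}\,[a_i;a_{i-1},\ldots,a_1].
\end{equation}
The set of these numbers was studied by Cassaigne \cite{Ca99}. For arbitrary aperiodic words, \cite{MH38} gives $\rho(\uu)\geq2$, and the best bound known to us is Cassaigne's $\rho(\uu)\geq3$, see \cite{Ca01}. Using Rauzy graphs, Cassaigne \cite{Ca97} also solved the analogous problem in which only a prefix has to contain all factors of length $n$. Rauzy's conjecture on abelian complexity, recently proved in \cite{AV}, is a different statement.

We prove the conjecture and determine all recurrence quotients below $(7+\sqrt5)/2=4.618\ldots$ This is done in the following three theorems, each of which is used for the next. We write $\C(n)$ for the number of factors of length $n$. A word is \emph{quasi-Sturmian} if $\C(n)-n$ is eventually constant.

\begin{thm}\label{log4}
Every aperiodic word $\uu$ satisfies
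$$\rho(\uu)\geq1+(\ln4)\,\liminf_{n\to\infty}\frac{\C(n)}{n}.$$
\end{thm}

\begin{thm}\label{threshold}
Every aperiodic word $\uu$ with $\rho(\uu)<(7+\sqrt5)/2$ is quasi-Sturmian. There exists an aperiodic word with quotient $(7+\sqrt5)/2$ which is not quasi-Sturmian.
\end{thm}

\begin{thm}\label{values}
Let $\uu$ be an aperiodic word.
\begin{enumerate}
\item If $\rho(\uu)<(7+\sqrt5)/2$, then $\rho(\uu)$ is the recurrence quotient of a Sturmian word.
\item If $\uu$ has the same factors as $h(\ff)$ for some non-erasing morphism $h$, then $\rho(\uu)=(5+\sqrt5)/2$. Otherwise $\rho(\uu)\geq3+\sqrt2$.
\end{enumerate}
In particular, Rauzy's conjecture is true.
\end{thm}

The value $3+\sqrt2$ is attained, as \eqref{sturm} shows for $a_1=a_2=\cdots=2$.

Our first step resembles the proof of the Brlek--Reutenauer conjecture by Balkov\'a, Pelantov\'a and Starosta \cite{BPS}. The central step there matches the non-palindromic factors of one length $H$, taken up to reversal, with shorter palindromes by means of the longest palindromic suffix. A count at length $H$ thereby becomes a count over all smaller lengths. We make a similar count with the longest \emph{left special} suffix, which requires no symmetry of the language, and obtain Theorem~\ref{log4}. The harmonic sum which produces $\ln4$ is the one used by de Bruijn and Erd\H os \cite{BE} for gaps between points on a circle. Theorem~\ref{log4} leaves only words having infinitely many Rauzy graphs with very few branchings, and we treat these by means of return words.

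\section{Preliminaries}

All alphabets are finite. The set of factors of $\uu$ of length $n$ is denoted by $\LL_n$, and we put $s(n)=\C(n+1)-\C(n)$. If $\uu$ is aperiodic, then $s(n)\geq1$ and $\C(n)\geq n+1$ for all $n$, see \cite{MH38}. We use the constants
$$\tau=\frac{1+\sqrt5}{2},\qquad \gamma=\tau+2=3.618\ldots,\qquad \gamma+1=\frac{7+\sqrt5}{2}.$$

If $\rho(\uu)$ is finite, then $R(n)$ is finite for all $n$, i.e., $\uu$ is \emph{uniformly recurrent}. In the rest of this section $\uu$ is aperiodic and uniformly recurrent. There is then a two-sided infinite word with the same factors, and it is not periodic. Occurrences of factors are taken in this two-sided word. A \emph{gap} of a factor is the distance between two of its consecutive occurrences, and $\ell(n)$ is the largest gap of a factor of length $n\geq1$. The function $\ell$ is non-decreasing and $R(n)=\ell(n)+n-1$. Hence
$$\rho(\uu)=1+\limsup_{n\to\infty}\frac{\ell(n)}{n}.$$

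A finite word with period $p$ has at most $p$ factors of each length. This gives the following standard bound on repetitions, cf.\ \cite{DHS}.

\begin{lemma}\label{period}
If a factor $v$ has period $p$ and $\C(k)>p$, then $|v|<R(k)$. In particular, $|v|<R(p)$.
\end{lemma}

If $i<j$ are consecutive occurrences of $w$, then $u_i\cdots u_{j-1}$ is a \emph{return word} of $w$. The sequence of successive return words, each regarded as a letter, is the \emph{derived word} of $w$, see \cite{Du}. It is uniformly recurrent and not periodic. If a block $r$ of return words is repeated $k\geq1$ times in a row in the derived word, then $r^kw$ is a factor of $\uu$ with period $|r|$. Lengths and gaps are always measured in letters of $\uu$.

Let $d^-(w)$ and $d^+(w)$ be the numbers of letters $a$ such that $aw$, respectively $wa$, is a factor. The factor $w$ is \emph{left special} if $d^-(w)\geq2$, \emph{right special} if $d^+(w)\geq2$, and \emph{bispecial} if both hold. We have
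\begin{equation}\label{first}
s(n)=\sum_{w\in\LL_n}\bigl(d^-(w)-1\bigr)=\sum_{w\in\LL_n}\bigl(d^+(w)-1\bigr).
\end{equation}
There are arbitrarily long bispecial factors, since a left special factor can be prolonged to the right until it first becomes right special.

An \emph{extension} of $w$ is a factor $awb$, where $a,b$ are letters. If $w$ has $E(w)$ extensions, its \emph{bilateral order} \cite{Ca97b} is
\begin{equation}\label{order}
\begin{split}
B(w)&=E(w)-d^-(w)-d^+(w)+1\\
&=\sum_{aw\in\LL_{|w|+1}}\bigl(d^+(aw)-1\bigr)-\bigl(d^+(w)-1\bigr).
\end{split}
\end{equation}
It vanishes unless $w$ is bispecial, and
\begin{equation}\label{second}
s(n+1)-s(n)=\sum_{w\in\LL_n}B(w).
\end{equation}

The \emph{Rauzy graph} $\Gamma_n$ has vertex set $\LL_n$, and each element of $\LL_{n+1}$ is an edge from its prefix to its suffix. This graph is strongly connected. For a return word $r$ of $w\in\LL_n$, the factor $rw$ spells a closed walk in $\Gamma_n$ which visits $w$ only at its two ends. We identify $r$ with this walk.

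\begin{defi}
A length $n\geq1$ is \emph{critical} if $s(n)=1$ and there is a bispecial factor $w$ of length $n$. By \eqref{first}, $w$ is then the only left or right special factor of length $n$. Its return words are called the \emph{return words at $n$}. Such a return word $r$ is \emph{doubled} if $rr$ occurs in the derived word of $w$.
\end{defi}

The next lemma is the classical evolution of Rauzy graphs \cite{Ra,AR}, in the form which we need.

\begin{lemma}\label{critical}
Let $n$ be a critical length and $w$ its bispecial factor.
\begin{enumerate}
\item There are exactly two return words $r,t$ at $n$, and $|r|+|t|=\C(n+1)$. The two-letter factors of the derived word correspond bijectively to the extensions of $w$ and have the same gaps. At least one of $r,t$ is doubled.
\item Every bispecial factor longer than $w$ has length at least $n+\min\{|r|,|t|\}$.
\item If both $r$ and $t$ are doubled, then $s(n+1)=2$. If only $r$ is doubled, then $s=1$ on $[n,n+|r|]$, the next critical length is $n+|r|$, its bispecial factor is $rw$, and its return words are $r$ and $rt$.
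\item Let $1\leq k\leq n$. If $s=1$ on $[k,n]$ and $[k,n)$ contains no critical length, then $|r|,|t|\leq\C(k)$, and $\ell(k+1)$ is the largest gap of a letter of the derived word of $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The graph $\Gamma_n$ consists of two cycles having only the vertex $w$ in common. They are the return words, and each is determined by its first edge as well as by its last edge. The derived word contains $rt$ and $tr$. It also contains $rr$ or $tt$, because it is not periodic.

(2) A longer bispecial factor begins and ends with $w$. So it equals $vw$ for a non-empty factor $v$ of the derived word.

(3) By (1), $B(w)=1$ in the first case and $B(w)=0$ in the second, so \eqref{second} gives $s(n+1)$. In the second case $t$ is always followed by $r$, hence $tw$ is not right special. The letter $r$ can be preceded and followed by both letters, hence $rw$ is bispecial. Every other candidate $v$ from the proof of (2) contains $r$ and is longer. Thus $rw$ is the next bispecial factor, and $s$ remains equal to $1$ up to its length. The occurrences of $rw$ are those of the letter $r$ in the derived word, so its return words are $r$ and $rt$.

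(4) The suffixes of $w$ of lengths $k,\ldots,n-1$ are right special, so they are not left special. Hence every occurrence of the suffix $v$ of length $k$ ends an occurrence of $w$, and the return words of $v$ have lengths $|r|$ and $|t|$. As $v$ is the only right special vertex of $\Gamma_k$, they are simple cycles. Their lengths are therefore at most $\C(k)$.

Each edge of $\Gamma_n$ has the same gaps as the first edge $wb$ of its cycle. These are the gaps of a letter of the derived word, and also the gaps of $vb$. So $\ell(n+1)$ is the largest gap of a letter, and $\ell(k+1)\geq\ell(n+1)$. Equality follows by monotonicity.
\end{proof}

\section{Proof of Theorem \ref{log4}}

We may assume that $\rho(\uu)$ is finite. For a non-empty factor $w$, let $\lss(w)$ be its longest proper suffix which is left special. It exists because the empty word is left special. In the following lemma, $\lss(w)$ plays the part of the longest palindromic suffix in \cite{BPS}.

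\begin{lemma}\label{suffix}
Let $H\geq1$. For each $n<H$, at most $2s(n)$ factors $w\in\LL_H$ satisfy $|\lss(w)|=n$. Moreover,
\begin{equation}\label{density}
\sum_{w\in\LL_H}\frac{1}{\ell\bigl(|\lss(w)|+1\bigr)}\leq1.
\end{equation}
\end{lemma}

\begin{proof}
Let $f(w)$ be the suffix of $w$ of length $|\lss(w)|+1$. No proper suffix of $w$ of length at least $|f(w)|$ is left special. Consequently, every occurrence of $f(w)$ ends an occurrence of $w$. In particular, $f$ is injective on $\LL_H$. If $|\lss(w)|=n$, then $f(w)=av$ with $a$ a letter and $v\in\LL_n$ left special. Since $d^-(v)\leq2(d^-(v)-1)$ for such $v$, there are at most $2s(n)$ words $av$ by \eqref{first}.

The factors $w$ and $f(w)$ have the same gaps. Hence, among any $T$ consecutive positions, at least $\lfloor T/\ell(|f(w)|)\rfloor$ are occurrences of $w$. Each position is an occurrence of exactly one $w\in\LL_H$. Summing over $w$, dividing by $T$ and letting $T\to\infty$ gives \eqref{density}.
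\end{proof}

\begin{proof}[Proof of Theorem \ref{log4}]
Put $\lambda=\liminf\C(n)/n$. Since $n<\C(n)\leq\ell(n)$, we have $1\leq\lambda<\infty$. Fix $\theta>(\rho(\uu)-1)/\lambda$. There is a constant $K>0$ such that
$$\ell(n+1)\leq\theta\bigl(\C(n)+K\bigr)\qquad\text{for all }n\geq0.$$
List $\LL_H$ as $w_1,\ldots,w_{\C(H)}$ in order of non-increasing $|\lss(w_j)|$. If $|\lss(w_j)|=n$, then Lemma~\ref{suffix} gives
$$j\leq2\sum_{k=n}^{H-1}s(k)=2\bigl(\C(H)-\C(n)\bigr),$$
that is, $\C(n)\leq\C(H)-j/2$. Now \eqref{density} yields
$$\theta\geq\sum_{j=1}^{\C(H)}\frac{1}{\C(H)-j/2+K}.$$
As $H\to\infty$, the right side tends to $\int_0^1(1-x/2)^{-1}dx=\ln4$. Thus $(\rho(\uu)-1)/\lambda\geq\ln4$.
\end{proof}

\section{Proof of Theorem \ref{threshold}}

Until the end of the proof of Proposition~\ref{eventually}, $\uu$ is an aperiodic word with $\rho(\uu)<\gamma+1$. As this inequality is strict, all large $n$ satisfy
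\begin{equation}\label{hyp}
\ell(n+2)<\gamma n\qquad\text{and}\qquad R(n+1)+1<(\gamma+1)n.
\end{equation}
We first show that $s(n)=1$ infinitely often, and then that $s(n)=1$ for all large $n$.

\begin{lemma}\label{power}
Let $1\leq\lambda\leq\liminf\C(n)/n$. Every sufficiently long factor $v$ and every period $p$ of $v$ satisfy $|v|+1<(\gamma+1)p/\lambda$.
\end{lemma}

\begin{proof}
Since $|v|<R(p)$, the period $p$ tends to infinity with $|v|$. The least $k$ with $\C(k)>p$ is at most $(1+o(1))p/\lambda$. Lemma~\ref{period} gives $|v|<R(k)\leq(\rho(\uu)+o(1))p/\lambda$.
\end{proof}

\begin{prop}\label{often}
We have $s(n)=1$ for infinitely many $n$.
\end{prop}

\begin{proof}
Suppose that $s(n)\geq2$ for all large $n$. By Theorem~\ref{log4},
$$\liminf\C(n)/n<\gamma/\ln4<3,$$
so $s(n)=2$ for infinitely many $n$. Lemma~\ref{power} with $\lambda=2$ shows that
\begin{equation}\label{exp}
|v|<2.31\,p\qquad\text{for every long factor $v$ with period $p$.}
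\end{equation}

Let $w$ be a factor of large length $n$. By \eqref{exp}, each return word of $w$ is longer than $n/1.31>0.76n$. We record two consequences.
\begin{itemize}
\item[(a)] \emph{Any four consecutive occurrences of $w$ realize all extensions of $w$. In particular, $E(w)\leq4$.} Otherwise a gap of some extension spans five return words and exceeds $3.8n$, contrary to \eqref{hyp}.
\item[(b)] \emph{If $E(w)\geq3$, then the derived word contains no square of a block of one or two letters.} Indeed, any two consecutive occurrences of $w$ miss some extension. So any three consecutive return words have total length less than $\gamma n$, and any two have total length less than $2.9n$. On the other hand, if a block $r$ is repeated, then \eqref{exp} applied to $rrw$ gives $|r|>n/0.31>3.2n$.
\end{itemize}

\medskip
\noindent Claim: \emph{If $n$ is large and $s(n)=2$, then $E(w)\leq3$ for all $w\in\LL_n$.}
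\medskip

Assume $E(w)=4$. By (a), the sequence of extensions seen at the successive occurrences of $w$ has period $4$. This sequence determines the first and the last edge of each return word in the derived word. Since the derived word is not periodic, two different return words $t,t'$ have the same first edge and the same last edge.

The walks $t$ and $t'$ therefore leave some vertex other than $w$ by different edges, and enter some vertex other than $w$ by different edges. From $s(n)=2$ we get $d^\pm(w)\leq2$. Since $E(w)=4$, we have $d^\pm(w)=2$, and each edge entering $w$ can be followed by each edge leaving $w$. By \eqref{first} there is no further branching in $\Gamma_n$. Hence the union $G$ of $t$ and $t'$ contains every edge incident with a vertex of $G$ other than $w$. It also contains exactly one edge entering $w$ and one edge leaving $w$.

It follows that a return word whose first edge is in $G$ stays in $G$. A return word whose first edge is not in $G$ uses no edge of $G$ and meets no branching before it returns to $w$, so there is just one such word $r$. The extension of $w$ formed by the two edges outside $G$ now yields $rr$ in the derived word. This contradicts (b) and proves the claim.

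\medskip
Take a large $n$ with $s(n)=2$. By the claim, every bispecial factor of length $n$ has bilateral order at most $3-2-2+1=0$. Since $s(n+1)\geq2$, formula \eqref{second} shows that all these orders vanish and $s(n+1)=2$. By induction, $s(n)=2$ for all large $n$, and $B(v)=0$ for all long factors $v$.

Fix a long bispecial factor $w$. As $B(w)=0$, we have $E(w)\geq3$, so (b) applies. We count the factors of its derived word by the tree argument of \cite{BPSt}. For $k\geq0$, let $V_k$ be the finite set of factors which begin with $w$ and contain exactly $k+1$ occurrences of $w$. Let $X_k$ consist of those elements of $V_k$ which end with $w$. They correspond to the factors of the derived word with $k$ letters. Prolongation to the right makes $V_k\cup X_{k+1}$ a forest with roots $X_k$ and leaves $X_{k+1}$. Thus
$$\#X_{k+1}-\#X_k=\sum_{v\in V_k}\bigl(d^+(v)-1\bigr).$$
For large $N$, every element of $\LL_N$ has exactly one suffix in $V_k$. As all bilateral orders involved vanish, repeated use of \eqref{order} turns the last sum into $\sum_{v\in\LL_N}(d^+(v)-1)=2$. Since $\#X_0=1$, the derived word has three letters and five factors of two letters.

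By (b), these five factors are among the six pairs of distinct letters. Name the letters $x,y,z$ so that $xy$ is the missing pair. Cutting the derived word after each $z$ gives pieces $xz$, $yz$ and $yxz$. By (b), neither $zyzy$ nor $xzxz$ occurs. So a piece $yz$ is always followed by a piece $xz$, and a piece $xz$ is always preceded by a piece $yz$. The derived word is therefore a concatenation of the blocks $yzxz$ and $yxz$. It is not periodic, so one block occurs twice in a row. Both blocks begin with $y$ and end with $xz$, hence the derived word contains
$$(xzyz)^2xzy\qquad\text{or}\qquad(xzy)^3.$$
In either case we get a long factor of $\uu$ whose length is at least $5/2$ times one of its periods. This contradicts \eqref{exp}.
\end{proof}

\begin{remark}
If $\rho(\uu)<1+2\ln4=3.77\ldots$, Proposition~\ref{often} follows at once from Theorem~\ref{log4}. This range is enough for Rauzy's conjecture itself.
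\end{remark}

Suppose now that $s(n)\geq2$ for infinitely many $n$. By Proposition~\ref{often}, there are infinitely many maximal intervals of integers on which $s=1$, all of them finite. Let $[M,N]$ be such an interval with $M$ large, and let $N'$ be the right end of the preceding one. By \eqref{second} and Lemma~\ref{critical}(3), the lengths $N'$ and $N$ are critical, and at each of them both return words are doubled. For a critical length $n$, denote the lengths of its return words by $x_n\geq y_n$.

Since $s(M)\neq s(M-1)$, there is a bispecial factor of length $M-1>N'$. Lemma~\ref{critical}(2) gives
\begin{equation}\label{episode}
M>N'+y_{N'}.
\end{equation}
The function $e(k)=\C(k)-k$ is at least $1$, is constant on $[M,N+1]$, and satisfies
\begin{equation}\label{excess}
e(k)\geq e(N')+k-N'-1\qquad\text{for }N'<k\leq M.
\end{equation}
The next lemma shows that the interval $[M,N]$ cannot be long.

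\begin{lemma}\label{short}
In this situation, $N+2y_N<(\gamma+1)M$.
\end{lemma}

\begin{proof}
Write $e=e(M)$. Lemma~\ref{power} with $\lambda=1$ gives $N'+2y_{N'}<(\gamma+1)y_{N'}$. With \eqref{episode}, this implies $N'<(\gamma-1)(M-N')$. By \eqref{excess},
\begin{equation}\label{Me}
M<\gamma(M-N')\leq\gamma e.
\end{equation}

For a critical length $n\in[M,N]$ put $D_n=\tau y_n-x_n$. By Lemma~\ref{critical}(1),
\begin{equation}\label{sum}
n+1=x_n+y_n-e.
\end{equation}
Lemma~\ref{power} gives $n+y_n+1<(\gamma+1)y_n$, which by \eqref{sum} means $-D_n<y_n+e$. Also $D_n\leq(\tau-1)y_n$. Using $\C(M)=M+e$ and \eqref{Me}, we obtain
\begin{equation}\label{small}
|D_n|<y_n+e<(\gamma+2)e\qquad\text{whenever }y_n\leq\C(M).
\end{equation}

Call a critical length $n\in[M,N]$ \emph{bad} if $y_n>\C(M)$ and a return word of length $y_n$ is doubled. Suppose that there is a bad length, and let $n$ be the least one. The number $k=y_n-e+1$ lies in $[M,n+1]$, so $\C(k)=y_n+1$. Lemma~\ref{period} and \eqref{hyp} give
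$$n+2y_n+1<R(y_n-e+1)+1<(\gamma+1)(y_n-e).$$
By \eqref{sum}, this says that $D_n>\gamma e$.

Let $m\in[M,n]$ be any critical length with $y_m>\C(M)$. By Lemma~\ref{critical}(4), it is not the first critical length in $[M,N]$. Let $m'$ be the preceding one. By Lemma~\ref{critical}(3), the return words at $m'$ have lengths $y_m$ and $x_m-y_m$, and the former is doubled. As $m'$ is not bad, the doubled word is the longer one. Hence
$$D_{m'}=\tau(x_m-y_m)-y_m=-\tau D_m.$$
Going back in this way from $n$, we arrive after at least one step at a critical length $m\in[M,N]$ with $y_m\leq\C(M)$ and $|D_m|>\tau\gamma e$. This contradicts \eqref{small}, because $\tau\gamma=3\tau+1>\tau+4=\gamma+2$.

So there is no bad length. Both return words at $N$ are doubled, hence $y_N\leq\C(M)<\C(M+1)$. Lemma~\ref{period} and \eqref{hyp} now give $N+2y_N<R(M+1)<(\gamma+1)M$.
\end{proof}

\begin{prop}\label{eventually}
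We have $s(n)=1$ for all large $n$.
\end{prop}

\begin{proof}
Suppose not, and keep the notation above. Put $\delta=\liminf e(k)/k\geq0$. We first show that $\delta>0.22$.

Assume $\delta\leq0.22$. Lemma~\ref{power} with $\lambda=1+\delta$, applied to the doubled return words at $N'$ and at $N$, gives
$$y_{N'}>\mu N'\quad\text{and}\quad y_N>\mu N,\qquad\text{where }\mu=\frac{1+\delta}{\gamma-1-2\delta}.$$
Thus $M>(1+\mu)N'$ by \eqref{episode}, and $M>(1+2\mu)N/(\gamma+1)$ by Lemma~\ref{short}. From \eqref{excess} we have $e(N)\geq M-(1-\delta+o(1))N'$ as $N\to\infty$. Therefore $e(N)/N\geq F-o(1)$, where
$$F=\frac{\mu+\delta}{1+\mu}\cdot\frac{1+2\mu}{\gamma+1}=\frac{1+\gamma\delta-2\delta^2}{(\gamma-\delta)(\gamma-1-2\delta)}.$$
For $k\in[M,N]$ we have $e(k)/k\geq e(N)/N$. For $N'<k<M$, inequality \eqref{excess} gives $(e(k)+1)/k\geq\min\{1,e(N')/N'\}$. Consequently $\delta\geq\min\{1,F\}$, and so $\delta\geq F$. This rearranges to
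$$\gamma(\gamma-2)\delta-3(\gamma-1)\delta^2+2\delta^3\geq1.$$
The left side is increasing on $[0,0.22]$ and is smaller than $0.93$ at $0.22$, a contradiction. Hence $\delta>0.22$.

Now take $N$ large and let $r,t$ be the return words at $N$. Then
$$|r|+|t|=\C(N+1)>1.22N.$$
Both $rr$ and $tt$ occur in the derived word. By Lemma~\ref{critical}(1) and \eqref{hyp}, their gaps are smaller than $\gamma N$.

If $rrr$ occurred, Lemma~\ref{power} with $\lambda=1.22$ would give $N+3|r|<3.8|r|$. Then $tt$ would have a gap larger than $3|r|>3.75N$, which is impossible. The same holds for $ttt$. So all maximal runs of a letter in the derived word have one or two letters. Runs of two letters occur, and so do runs of one letter, because the derived word is not periodic. After exchanging $r$ and $t$ if necessary, the derived word therefore contains $ttrt$. The gap of $rr$ which surrounds this factor is at least $3(|r|+|t|)>3.66N>\gamma N$, a contradiction.
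\end{proof}

It remains to construct the example. The following estimate is stated so that it also covers morphic images of $\ff$.

\begin{lemma}\label{upper}
Let $h$ be a non-erasing morphism on $\{0,1\}^*$ and let $k_1,k_2,\ldots\in\{1,2\}$. Define $\varphi_i(0)=01^{k_i}$, $\varphi_i(1)=0$, $\sigma_i=h\varphi_1\cdots\varphi_i$ and $\uu=\lim\sigma_i(0)$. Put
$$L_i=|\sigma_i(0)|,\qquad n_i=L_0+\cdots+L_{i-1},\qquad G_i=L_{i-1}+(1+k_{i+2})L_i.$$
Then $\rho(\uu)\leq1+\limsup G_i/n_{i-1}$.
\end{lemma}

\begin{proof}
Let $w_0$ be empty and $w_{i+1}=\sigma_i(0)w_i$, so that $|w_i|=n_i$. Both $\varphi_{i+1}(0)$ and $\varphi_{i+1}(1)$ begin with $0$. It follows by induction that $w_i$ is a prefix of $\sigma_i(0)w_i$ and of $\sigma_i(1)w_i$.

Write $\uu=\sigma_i(\vv_i)$ with $\vv_i=\lim_j\varphi_{i+1}\cdots\varphi_j(0)$. Each block $\sigma_i(c)$ of this factorization is followed by $w_i$. Hence every factor of length at most $n_i$ lies in $\sigma_i(c)w_i$ for some letter $c$, and it reappears with each occurrence of $c$ in $\vv_i$. In $\vv_i$, runs of $1$ have at most two letters and runs of $0$ have at most $1+k_{i+2}$ letters. For $i\geq1$ we have $|\sigma_i(1)|=L_{i-1}\leq L_i$. So $\uu$ is uniformly recurrent and $\ell(n_i)\leq G_i$. Thus $\ell(n)/n\leq G_i/n_{i-1}$ for $n_{i-1}<n\leq n_i$.
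\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
The first assertion is Proposition~\ref{eventually}. For the second, apply Lemma~\ref{upper} with $h$ the identity and with $k_i=2$ exactly when $i$ is a perfect square.

By induction, $\sigma_i(0)$ and $\sigma_i(1)$ end with different letters, and the prefix $w_i$ is followed by different letters in $\sigma_i(0)w_i$ and $\sigma_i(1)w_i$. If $k_{i+1}=2$, then $\vv_i$ contains all four words of length two. In that case $0w_i$ and $1w_i$ are both right special, and $s(n_i+1)\geq2$. Hence $\uu$ is aperiodic and not quasi-Sturmian. The first assertion gives $\rho(\uu)\geq\gamma+1$.

For the opposite inequality we use $L_i=L_{i-1}+k_iL_{i-2}$. Let $j$ tend to infinity through the squares. Then $L_{j-1-m}/L_{j-1}\to\tau^{-m}$ for each fixed $m\geq0$, and $L_j/L_{j-1}\to\sqrt5$. Since $L_i\geq2L_{i-2}$, we may pass to the limit termwise in the sums $n_i/L_{j-1}$. For $i=j-2,\,j-1,\,j,\,j+1$, the ratio $G_i/n_{i-1}$ tends respectively to
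$$3+\frac1\tau=\gamma,\qquad\tau^2,\qquad\frac{1+2\sqrt5}{\tau}<3.39,\qquad\frac{2+3\sqrt5}{\tau^2}<3.33.$$
Let $j'$ be the next square and $j+2\leq i\leq j'-3$. Then $G_i=G_{i-1}+G_{i-2}$. Moreover $n_{i-1}\geq n_{i-2}+n_{i-3}$, because $L_m\geq n_{m-1}$ for all $m\geq1$ by induction. So $G_i/n_{i-1}$ is at most the larger of the two preceding ratios. Altogether $\limsup G_i/n_{i-1}=\gamma$, and $\rho(\uu)\leq\gamma+1$.
\end{proof}

\section{Proof of Theorem \ref{values}}

We need to know that formula \eqref{sturm} extends to quasi-Sturmian words. The computation follows the Sturmian one, see \cite{Ca99}.

\begin{prop}\label{quasi}
Let $\uu$ be uniformly recurrent and quasi-Sturmian. There are non-empty factors $r_{-1},r_0,r_1,\ldots$ and positive integers $a_1,a_2,\ldots$ such that $r_{i+1}=r_i^{a_{i+1}}r_{i-1}$ for $i\geq0$ and $\rho(\uu)$ is given by \eqref{sturm}.
\end{prop}

\begin{proof}
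There are infinitely many critical lengths. At each large one, exactly one return word is doubled, and Lemma~\ref{critical}(3) describes the next. The same word $r$ cannot be doubled at all subsequent critical lengths, since all powers of $r$ would then be factors, contrary to Lemma~\ref{period}.

Divide the large critical lengths into maximal groups of consecutive ones with the same doubled word, discarding the first group. Let group $i\geq0$ have $a_{i+1}$ members and doubled word $r_i$, and let $r_{-1}$ be the doubled word of the discarded group. By Lemma~\ref{critical}(3), the other return words in group $i$ are successively $r_i^jr_{i-1}$ for $0\leq j<a_{i+1}$, and $r_{i+1}=r_i^{a_{i+1}}r_{i-1}$. Put $q_i=|r_i|$.

Passing from a member of group $i$ to the next critical length shortens every run of $r_i$ in the derived word by one letter. At the first member of group $i+1$, the longest run of $r_i$ has one letter. So when the other return word is $r_i^jr_{i-1}$, the longest run of $r_i$ has $a_{i+1}-j+1$ letters. The largest gap of a letter of the derived word is then
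$$(jq_i+q_{i-1})+(a_{i+1}-j+1)q_i=q_{i+1}+q_i.$$

Let $m_i$ be the last member of group $i-1$. Lemma~\ref{critical}(1) gives $\C(m_i+1)=q_i$, so $m_i=q_i+O(1)$. By Lemma~\ref{critical}(4), $\ell(k+1)=q_{i+1}+q_i$ for $m_i<k\leq m_{i+1}$. Therefore
$$\rho(\uu)=2+\limsup_{i\to\infty}\frac{q_{i+1}}{q_i}.$$
Finally, $q_{i+1}/q_i=[a_{i+1};a_i,\ldots,a_2,q_1/q_0]$, which differs from $[a_{i+1};a_i,\ldots,a_1]$ by $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{values}]
Part (1) follows from Theorem~\ref{threshold} and Proposition~\ref{quasi}.

For part (2), suppose first that $\rho(\uu)<3+\sqrt2$. This is less than $\gamma+1$, so Theorem~\ref{threshold} and Proposition~\ref{quasi} apply, and the upper limit in \eqref{sturm} is less than $1+\sqrt2$. Hence $a_i\in\{1,2\}$ for large $i$. If both values occurred infinitely often, we would have $(a_i,a_{i-1})=(2,1)$ infinitely often, and the upper limit would be at least $5/2$. If $a_i=2$ for all large $i$, it would equal $1+\sqrt2$. So $a_i=1$ for all $i$ greater than some $i_0$, and $\rho(\uu)=2+\tau=(5+\sqrt5)/2$.

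Put $h(0)=r_{i_0}$ and $h(1)=r_{i_0-1}$. Since $r_{i+1}=r_ir_{i-1}$ for $i\geq i_0$, these words are arbitrarily long prefixes of $h(\ff)$. They are factors of the uniformly recurrent word $\uu$. Thus $\uu$ and $h(\ff)$ have the same factors.

Conversely, let $\uu$ have the same factors as $h(\ff)$. We apply Lemma~\ref{upper} with all $k_i=1$. Then $L_{i-1}/L_i\to1/\tau$ and $n_{i-1}/L_i\to1$, so $\rho(\uu)\leq3+1/\tau=(5+\sqrt5)/2$. By what we have just proved, equality holds.
\end{proof}

\end{document}
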